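\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\renewcommand{\theassumption}{\arabic{section}.\Alph{assumption}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\dW}{d_{\mathcal{W}}}
\newcommand{\eps}{\epsilon}
\newcommand{\tb}{\tilde b}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tpi}{\tilde\pi}

\begin{document}

\title[The error bound for approximate diffusions]{An elementary proof of the
error bound \\ for approximate diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

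\begin{abstract}
Sampling algorithms often replace the drift of a diffusion by a cheaper
approximation, which changes the equilibrium distribution.
Huggins and Zou used Stein's method to prove a sharp Wasserstein bound on this
change when the exact diffusion is geometrically contractive.
We prove their theorem, with the same constant, in three short steps.
The proof runs the two diffusions together for a short time and sums a geometric
series.
It involves no generator, Poisson equation or It\^o formula, and the only
regularity it needs is Lipschitz continuity of the drifts.
The same argument covers polynomial contractivity, stochastic drifts and
reflected diffusions.
\end{abstract}

\maketitle

\section{Introduction}

Many Monte Carlo methods are built on a diffusion whose equilibrium
distribution is the target of inference.
When the drift is too expensive to evaluate, it is approximated, and one needs
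to know how far the equilibrium moves.
The main theorem of Huggins and Zou \cite[Theorem~3.1]{HZ} gives a sharp answer.
If the exact diffusion contracts Wasserstein distances by a factor $C\rho^t$ in
time $t$, then a drift error of size $\eps$ moves the equilibrium by at most
$C\eps/\log(1/\rho)$.

For a strongly log-concave target there is a familiar short argument: two
diffusions driven by the same noise stay close forever.
This argument does not prove the theorem.
The hypothesis concerns only the laws of the process and allows $C>1$, so it
does not say that paths driven by the same noise approach each other.
Huggins and Zou instead solve a Poisson equation and apply the generators of
both diffusions to the solution.
Most of their proof is spent justifying these two operations.

\textbf{Our contributions.}
We give a proof of the full theorem that needs neither operation.
We start both diffusions from the \emph{approximate} equilibrium and compare
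their paths only on a short interval $[0,h]$.
Since the approximate diffusion is stationary, this one comparison controls
every increment over time $h$ in the law of the exact diffusion.
Adding the increments and letting $h\to0$ gives the sharp constant.
The smoothness, moment and integrability conditions of \cite{HZ} are not needed.
The coupling and the summation are both classical, and the latter is the basic
device in the perturbation theory of Markov chains \cite{Mit,RS}.
Our contribution is to observe that together they suffice.

\textbf{Paper outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the
results.
Section~\ref{sec:proof} contains the whole proof of the main theorem.
Section~\ref{sec:reflect} treats reflected diffusions, and
Section~\ref{sec:discussion} compares the proof with earlier ones.
The extensions are proved in the appendices, which the main theorem does not use.

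\section{Diffusions and preliminaries}\label{sec:prelim}

Write $|\cdot|$ for the Euclidean norm and $\mu(\phi)=\int\phi\,\dee\mu$.
The exact and approximate diffusions on $\R^d$ are
\begin{align}
\dee X_t&=b(X_t)\,\dee t+\sqrt2\,\dee W_t, \label{eq:exact}\\
\dee \tX_t&=\tb(\tX_t)\,\dee t+\sqrt2\,\dee W_t, \label{eq:approx}
\end{align}
where $W$ is a standard Brownian motion independent of the starting point.
We assume that both drifts are Lipschitz and let $L$ be the Lipschitz constant
of $b$.
Each equation then has a unique strong solution, which is a Markov process with
continuous paths.
Let $\mu_{x,t}$ be the law of $X_t$ when $X_0=x$, and put
$P_t\phi(x)=\mu_{x,t}(\phi)$.

\begin{definition}
A \emph{test function} is a bounded $1$-Lipschitz function $\phi:\R^d\to\R$.
The \emph{Wasserstein distance} $\dW(\mu,\nu)$ is the supremum of
$|\mu(\phi)-\nu(\phi)|$ over all test functions.
\end{definition}

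In \cite{HZ} the supremum also includes unbounded $1$-Lipschitz functions, and
all the distributions have finite first moments.
For such distributions the two definitions agree: truncate $\phi$ at $\pm n$
and use dominated convergence.

\begin{assumption}[Geometric contractivity]\label{asm:geom}
For some $C>0$ and $\rho\in(0,1)$,
\[
\dW(\mu_{x,t},\mu_{x',t})\le C\rho^t\,|x-x'|
\qquad (x,x'\in\R^d,\ t\ge0).
\]
\end{assumption}

By the definition of $\dW$, this says exactly that $P_t\phi$ is
$C\rho^t$-Lipschitz for every test function $\phi$.

\section{Main results}\label{sec:main}

\begin{theorem}[Error from an approximate drift]\label{thm:main}
Let $\pi$ and $\tpi$ be invariant distributions of \eqref{eq:exact} and
\eqref{eq:approx}.
If Assumption~\ref{asm:geom} holds and $|b(x)-\tb(x)|\le\eps$ for all $x$, then
\begin{equation}\label{eq:main}
\dW(\pi,\tpi)\le\frac{C\eps}{\log(1/\rho)}.
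\end{equation}
\end{theorem}

\begin{remark}[Strength of the statement]
This is \cite[Theorem~3.1]{HZ} with fewer hypotheses.
That theorem also requires that the drifts be $C^1$, that $\pi$ have a $C^2$
density and a finite second moment, and that every $\pi$-integrable function be
$\tpi$-integrable.
The last condition is a real restriction.
Following the Gaussian example of \cite{HZ}, take $d=1$, $b(x)=-x$ and
$\tb(x)=-x+\eps$ with $\eps>0$.
Then $\pi=\mathcal N(0,1)$, $\tpi=\mathcal N(\eps,1)$, $C=1$ and $\rho=e^{-1}$,
so equality holds in \eqref{eq:main}.
Yet $e^{x^2/2}/(1+x^2)$ is integrable under $\pi$ and not under $\tpi$.
\end{remark}

The argument applies equally to the general decay rates of Gorham et al.\
\cite{GDVM}, and it needs only the average drift error.

\begin{assumption}[Integrable contractivity]\label{asm:rate}
For some non-increasing function $r:[0,\infty)\to[0,\infty)$ with
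$R=\int_0^\infty r(t)\,\dee t<\infty$,
\[
\dW(\mu_{x,t},\mu_{x',t})\le r(t)\,|x-x'|
\qquad (x,x'\in\R^d,\ t\ge0).
\]
\end{assumption}

\begin{theorem}[Error under a general contraction rate]\label{thm:rate}
Let $\pi$ and $\tpi$ be invariant distributions of \eqref{eq:exact} and
\eqref{eq:approx}.
If Assumption~\ref{asm:rate} holds and $\tpi(|b-\tb|)\le\eps<\infty$, then
$\dW(\pi,\tpi)\le R\eps$.
\end{theorem}

The choice $r(t)=C(t+\beta)^{-\alpha}$ with $\alpha>1$ and $\beta>0$ gives the
polynomial bound $C\eps/((\alpha-1)\beta^{\alpha-1})$ of \cite{HZ}.
Huggins and Zou also let the approximate drift depend on an auxiliary diffusion
$\tY$ in $\R^\ell$:
\begin{equation}\label{eq:stoch}
\dee\tX_t=\tb(\tX_t,\tY_t)\,\dee t+\sqrt2\,\dee W_t.
\end{equation}

\begin{theorem}[Error from a stochastic drift]\label{thm:stoch}
Let $b$ be Lipschitz and $C^1$, let Assumption~\ref{asm:rate} hold, and let
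$\pi$ be invariant for \eqref{eq:exact}.
Let $(\tX,\tY)$ be a stationary process with continuous paths that satisfies
\eqref{eq:stoch} with $\tb$ continuous, and let $\tpi$ be the law of $\tX_0$.
If the drift error $\xi_0=\tb(\tX_0,\tY_0)-b(\tX_0)$ is integrable, then
\[
\dW(\pi,\tpi)\le R\;\E\bigl|\E[\xi_0\mid\tX_0]\bigr|.
\]
\end{theorem}

\section{Analysis technique: proof of the main theorem}\label{sec:proof}

Started from $\tpi$, the law of the exact diffusion travels from $\tpi$ to
$\pi$.
We bound the distance it covers in each time step of length $h$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw $X_0=\tX_0$ from $\tpi$ and drive both diffusions by the same $W$.
Fix a test function $\phi$ and $h>0$ with $Lh<1$, and put
$m(t)=\E\phi(X_t)=\tpi(P_t\phi)$.

\emph{Step 1: the paths stay close until time $h$.}
The noise cancels in $X-\tX$, which starts at $0$ and has derivative
$b(X)-\tb(\tX)$, of norm at most $L|X-\tX|+\eps$.
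So the finite number $D=\max_{s\le h}|X_s-\tX_s|$ satisfies $D\le h(LD+\eps)$,
that is,
\begin{equation}\label{eq:short}
D\le\frac{\eps h}{1-Lh}.
\end{equation}

\emph{Step 2: every increment of $m$ is small.}
The Markov property gives $m(t+h)=\E P_t\phi(X_h)$.
Since $\tX_h$ has law $\tpi$, we also have $m(t)=\E P_t\phi(\tX_h)$.
The function $P_t\phi$ is $C\rho^t$-Lipschitz, so
\begin{equation}\label{eq:increment}
|m(t+h)-m(t)|\le C\rho^t\,\E|X_h-\tX_h|\le C\rho^t\,\frac{\eps h}{1-Lh}.
\end{equation}

\emph{Step 3: add the increments.}
We have $m(0)=\tpi(\phi)$.
By the invariance of $\pi$,
\begin{equation}\label{eq:limit}
m(t)-\pi(\phi)=\iint\bigl(P_t\phi(x)-P_t\phi(x')\bigr)\,
\tpi(\dee x)\,\pi(\dee x')\longrightarrow0
\qquad(t\to\infty),
\end{equation}
because the integrand is bounded by $2\sup|\phi|$ and by $C\rho^t|x-x'|$.
Summing \eqref{eq:increment} over $t=0,h,2h,\dots$ therefore gives
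\begin{equation}\label{eq:sum}
|\pi(\phi)-\tpi(\phi)|\le\frac{C\eps}{1-Lh}\cdot\frac{h}{1-\rho^h}.
\end{equation}
As $h\to0$, the right side tends to $C\eps/\log(1/\rho)$.
\end{proof}

\section{Extension: reflected diffusions}\label{sec:reflect}

The appendix of \cite{HZ} works on a convex domain with reflection at the
boundary.
Let $\mathcal X\subseteq\R^d$ be the closure of an open convex set, let
$\Sigma$ be a constant $d\times d$ matrix, and replace \eqref{eq:exact} by
\begin{equation}\label{eq:reflect}
\dee X_t=b(X_t)\,\dee t+\Sigma\,\dee W_t-n_t\,\dee K_t,
\qquad X_t\in\mathcal X.
\end{equation}
Here $K$ is continuous, non-decreasing, and grows only when
$X_t\in\partial\mathcal X$.
At such times $n_t$ is an outward unit normal, meaning that
$n_t\cdot(X_t-y)\ge0$ for all $y\in\mathcal X$.
For a Lipschitz drift, \eqref{eq:reflect} has a pathwise unique strong solution
from each point of $\mathcal X$ \cite[Theorem~4.1]{Tan}, and so it defines a
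Markov process.
The approximate diffusion solves the same equation with drift $\tb$ and its own
reflection term $\tilde n_t\,\dee\tilde K_t$.

\begin{theorem}[Error for reflected diffusions]\label{thm:reflect}
Theorems~\ref{thm:main} and~\ref{thm:rate} hold for these diffusions, with
$\mathcal X$ in place of $\R^d$.
\end{theorem}

The reason is that reflection in a convex set never pushes two paths apart, so
Step~1 remains valid.
Appendix~\ref{app:reflect} gives the details.

\section{Discussion}\label{sec:discussion}

\textbf{Related Work.}
The earlier proofs known to us that obtain \eqref{eq:main} from contractivity
pass through the generators $\mathcal A_b=b\cdot\nabla+\Delta$ and
$\mathcal A_{\tb}$.
Huggins and Zou \cite{HZ} construct
$u=\int_0^\infty(\pi(\phi)-P_t\phi)\,\dee t$ and bound its Lipschitz constant.
They then show that $\mathcal A_bu=\phi-\pi(\phi)$, using the strong Feller
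property and the closedness of the generator, and that
$\tpi(\mathcal A_{\tb}u)=0$.
This takes a lemma and four propositions.
It also uses that $u$ is twice differentiable, a regularity result proved in
\cite{GDVM}.
A standard alternative is the Duhamel identity
\[
\tpi(\phi)-\tpi(P_T\phi)
=\int_0^T\tpi\bigl((\tb-b)\cdot\nabla P_t\phi\bigr)\,\dee t;
\]
see \cite{DMS} for pathwise versions.
The formal derivation is brief, but to justify it one must again establish
regularity and integrability, this time for $P_t\phi$, or approximate the
drift by smooth ones.
The proof in Section~\ref{sec:proof} has no such step.
It uses only that $P_t\phi$ is Lipschitz, which is the hypothesis of the theorem.

Other approaches start from different hypotheses.
Couplings that keep the two diffusions close for all time \cite{EZ,HCKB,Mon}
rely on structural conditions on the drift, such as dissipativity at large
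distances.
Bogachev, Kirillov and Shaposhnikov \cite{BKS} bound the total variation and
quadratic Wasserstein distances between solutions of stationary Kolmogorov
equations.
Birrell \cite{Bir} uses Girsanov's theorem and a log-Sobolev inequality, and
also allows the noise to be perturbed.

Our argument is closest to the perturbation bounds for Markov chains of
Mitrophanov \cite{Mit} and Rudolf and Schweizer \cite{RS}, which sum one-step
errors against contraction factors.
Steps~2 and~3 are a stationary version of that summation.
Indeed, when $\pi$ and $\tpi$ have first moments, \eqref{eq:sum} also follows by
inserting \eqref{eq:short} into \cite[Theorem~3.1]{RS} for the chains observed
at multiples of $h$.
The stationary start removes the mixed products of the two kernels that appear
in their proof, and bounded test functions remove the moment condition.
Huggins and Zou contrast their factor $1/\log(1/\rho)$ with the factor
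$1/(1-\rho)$ of \cite{RS}.
These are the values of $h/(1-\rho^h)$ as $h\to0$ and at $h=1$.
Schuh and Souttar \cite{SS} use the same summation in continuous time, with a
fixed window.

Starting both processes from one of the invariant laws is also known; see
\cite[Lemma~1]{DE}, where the idea is traced to \cite[Remark~6.3]{MST}.
That lemma takes a single step long enough that $C\rho^h<1$, which rules out
$h\to0$ when $C>1$.
Bounding the distance to equilibrium by the length of the curve
$t\mapsto\tpi P_t$ is an idea of Otto and Villani \cite{OV}, used for
steady-state approximation by Bonis \cite{Bon}.
A deterministic analogue of the limit $h\to0$ is the error formula for
Lipschitz semigroups in \cite[Chapter~2]{Bre}.
We claim none of these devices as new, but we have not seen them used to prove
Theorem~\ref{thm:main}.

\textbf{Conclusion.}
The sharp error bound for approximate diffusions follows from a short-time
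comparison of paths, the Markov property and a geometric series.
The Lipschitz constant of the drift enters only through the factor
$(1-Lh)^{-1}$, which explains its absence from the final bound.

\appendix

\section{Proofs of the remaining results in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Keep the coupling and notation of Section~\ref{sec:proof}, and put
$\xi_s=\tb(\tX_s)-b(\tX_s)$.
Step~1 now reads $D\le LhD+\int_0^h|\xi_s|\,\dee s$.
All the $\xi_s$ have the same law, so rearranging and taking expectations gives
the first of the bounds
\begin{equation}\label{eq:mean}
\E D\le\frac{h\,\E|\xi_0|}{1-Lh},
\qquad
|m(t+h)-m(t)|\le r(t)\,\frac{h\,\E|\xi_0|}{1-Lh}.
\end{equation}
The second follows as in Step~2.
Since $r$ is non-increasing and integrable, $r(t)\to0$, so \eqref{eq:limit}
still holds.
Also $h\sum_{k\ge0}r(kh)\le h\,r(0)+R$ and $\E|\xi_0|\le\eps$.
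Summing the increments gives
\[
|\pi(\phi)-\tpi(\phi)|\le\frac{\eps\,(h\,r(0)+R)}{1-Lh},
\]
and we let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
By mollification, every test function is a uniform limit of $C^1$ test
functions, so we may take $\phi\in C^1$.
For a fixed Brownian path, $Z_t=X_t-\sqrt2\,W_t$ solves the ordinary
differential equation $\dot Z_t=b(Z_t+\sqrt2\,W_t)$.
Since $b\in C^1$, its solution is a $C^1$ function of the starting point, with
derivative of norm at most $e^{Lt}$.
By dominated convergence $P_t\phi\in C^1$, and Assumption~\ref{asm:rate} gives
$|\nabla P_t\phi|\le r(t)$.

Start $X$ at $\tX_0$, drive it by the Brownian motion in \eqref{eq:stoch}, and
define $m$ and $D$ as before.
With $\xi_s=\tb(\tX_s,\tY_s)-b(\tX_s)$, the proofs of \eqref{eq:limit} and
\eqref{eq:mean} are unchanged, because they use only that $X$ is Markov and
that the laws of $\tX_s$ and $\xi_s$ do not depend on $s$.
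In particular, $m$ is Lipschitz.

Put $V_h=(\tX_h-X_h)/h$.
As $s\to0$ we have $\xi_s\to\xi_0$ almost surely.
The convergence also holds in $L^1$, since identically distributed integrable
variables are uniformly integrable.
Hence
\[
\E|V_h-\xi_0|\le L\,\E D+\frac1h\int_0^h\E|\xi_s-\xi_0|\,\dee s
\longrightarrow0\qquad(h\to0).
\]
Fix $t$, and let $G_h$ be the average of $\nabla P_t\phi$ over the segment from
$X_h$ to $\tX_h$.
Then $|G_h|\le r(t)$ and $G_h\to\nabla P_t\phi(\tX_0)$ almost surely.
The two identities in Step~2 give
\begin{align*}
\frac{m(t)-m(t+h)}{h}=\E[G_h\cdot V_h]
\longrightarrow{}&\E\bigl[\nabla P_t\phi(\tX_0)\cdot\xi_0\bigr]\\
={}&\E\bigl[\nabla P_t\phi(\tX_0)\cdot\E[\xi_0\mid\tX_0]\bigr].
\end{align*}
So the Lipschitz function $m$ satisfies
$|m'(t)|\le r(t)\,\E|\E[\xi_0\mid\tX_0]|$ for almost every $t$.
Integrating over $t\ge0$ and using \eqref{eq:limit} completes the proof.
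\end{proof}

\section{Proof of the result in Section~\ref{sec:reflect}}\label{app:reflect}

\begin{proof}[Proof of Theorem~\ref{thm:reflect}]
We use the convexity argument of Tanaka \cite{Tan}.
With a common starting point and common noise, $U=X-\tX$ is continuous, has
finite variation on bounded intervals, and satisfies
\[
\dee U_s=\bigl(b(X_s)-\tb(\tX_s)\bigr)\,\dee s
-n_s\,\dee K_s+\tilde n_s\,\dee\tilde K_s.
\]
By the definition of an outward normal, $U_s\cdot n_s\ge0$ when $K$ grows and
$U_s\cdot\tilde n_s\le0$ when $\tilde K$ grows.
For $\eta>0$ the chain rule therefore gives
\[
\sqrt{|U_t|^2+\eta}
=\sqrt\eta+\int_0^t\frac{U_s\cdot\dee U_s}{\sqrt{|U_s|^2+\eta}}
\le\sqrt\eta+\int_0^t|b(X_s)-\tb(\tX_s)|\,\dee s.
\]
Letting $\eta\to0$ and maximizing over $t\le h$ yields
\[
D\le LhD+\int_0^h|b(\tX_s)-\tb(\tX_s)|\,\dee s.
\]
This is the inequality behind \eqref{eq:short} and \eqref{eq:mean}.
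The rest of both proofs uses only contractivity, invariance and the Markov
property.
\end{proof}

\end{document}
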